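\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{mainth}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Bounded mean proximity and equidistribution]{Bounded mean proximity
and a short proof of the characterization of equidistribution for moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Okuyama's characterization of the equidistribution
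of the roots of $f^n=a$, where $f$ and $a$ are rational functions over a
complete algebraically closed valued field of any characteristic and
$\deg f>1$. Summing one symmetric kernel over three divisors shows that the
mean proximity of $f^n$ to $a$ with respect to the equilibrium measure is
bounded, for every target $a$. This strengthens the last assertion of
Okuyama's theorem, and the other assertions follow from it in a few lines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $K$, complete for a non-trivial absolute
value. Its characteristic is arbitrary, and it is either non-archimedean or
isomorphic to $\bC$. We write $\bP^1$ for the classical projective line over
$K$, $\sP^1$ for the Berkovich one, and $\sH^1:=\sP^1\setminus\bP^1$, which is
empty when $K\cong\bC$. Let $f\in K(z)$ have degree $d>1$ and equilibrium
measure $\mu_f$. Its exceptional set $E(f)$ consists of the points of $\bP^1$
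with finite backward orbit. Its Berkovich Julia set $\sJ(f)$ consists of the
points $x\in\sP^1$ such that
\begin{gather*}
 \bigcap_{U}\bigcup_{n\ge1}f^n(U)=\sP^1\setminus E(f),
\end{gather*}
where $U$ runs over the open neighborhoods of $x$.

A \emph{target} is a rational function $a$ on $\bP^1$, possibly constant. Put
$e:=\deg a$. We consider only those $n\in\bN$ with $d^n>e$. For them
$f^n\not\equiv a$, and we set
\begin{gather*}
 \nu_n^a:=\frac{1}{d^n+e}\sum_{w\in\bP^1:\,f^n(w)=a(w)}\delta_w .
\end{gather*}
Roots are always counted with multiplicity. The chordal distance
$[f^n(z),a(z)]$, as a function of $z\in\bP^1$, has a continuous extension
$[f^n,a]_{\can}:\sP^1\to[0,1]$ (see Lemma \ref{th:factor}).

Our aim is a simple proof of the following theorem.

\begin{mainth}[{Okuyama \cite[Theorem 1]{Oku13}}]\label{th:main}
Let $K$, $f$ and $a$ be as above, and let $n_j\to\infty$. Consider the
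conditions
\begin{enumerate}
 \item[(i)] $\nu_{n_j}^a\to\mu_f$ weakly on $\sP^1$, or equivalently, $\mu_f$
 is the only weak limit of a subsequence of $(\nu_{n_j}^a)$;
 \item[(ii)] every weak limit of a subsequence of $(\nu_{n_j}^a)$ is
 supported in $\sJ(f)$;
 \item[(iii)] $d^{-n_j}\log[f^{n_j},a]_{\can}\to0$ at every point of $\sH^1$.
\end{enumerate}
Then {\rm(i)} and {\rm(ii)} are equivalent, and for non-archimedean $K$ they
are also equivalent to {\rm(iii)}. If they hold, or if $a$ is constant, then
\begin{gather}
 \lim_{j\to\infty}\frac{1}{d^{n_j}}
 \int_{\sP^1}\log[f^{n_j},a]_{\can}\,\rd\mu_f=0.\label{eq:Valiron}
\end{gather}
\end{mainth}

In \cite{Oku13}, the limit \eqref{eq:Valiron} for non-constant $a$ is obtained
last, from equidistribution. We prove it first, without any hypothesis and in
a stronger form.

\begin{mainth}\label{th:bounded}
For every target $a$, the mean proximity
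\begin{gather*}
 m_n:=\int_{\sP^1}\log[f^n,a]_{\can}\,\rd\mu_f
\end{gather*}
is bounded independently of $n$.
\end{mainth}

The proof is a double count. Choose an auxiliary constant $b$. At a root of
any one of the equations $f^n=a$, $f^n=b$, $a=b$, the proximity functions of
the other two agree. Summing over the roots gives three linear relations, in
which everything cancels but $(d^n-e)m_n=O(d^n)$. This count replaces the
dynamical arguments of \cite[Lemmas 3.3 and 3.4]{Oku13}, which use the Julia
set, exceptional basins and preimages of fixed points. It also removes the
distinction between constant and moving targets. We use neither the
classification of Berkovich Fatou components nor the solution of the Gauss
variational problem, both of which enter the proof in \cite{Oku13}.

Equidistribution for constant $a\notin E(f)$ is due to Brolin \cite{Brolin},
Lyubich \cite{Lyubich} and Freire--Lopes--Ma\~n\'e \cite{FLM} over $\bC$, and
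to Favre and Rivera-Letelier \cite{FR10} over non-archimedean fields.
Non-constant targets are treated in \cite{Lyubich} and \cite{FR10} in
characteristic $0$, and in \cite{OkuBound} in any characteristic for maps
without potentially good reduction. We do not use these theorems. The closest
precedents of Theorem \ref{th:bounded} that we know are the case of constant
$a$ \cite[Lemma 3.2]{Oku13} and the estimate of $m_n$ for $a=\Id$ in
characteristic $0$ in \cite[\S3]{OkuLyap}, which also compares two sums, taken
there over critical points. Our count is an instance of the symmetry behind
Weil's reciprocity law and the resultant. The step from
Theorem \ref{th:bounded} to (ii)$\Rightarrow$(i) is an energy argument in the
manner of Brolin, as used for constant targets in \cite[Lemma 3.2]{Oku13}.

Section \ref{sec:background} collects known material, with proofs of all the
lemmas. Theorem \ref{th:bounded} is proved in Section \ref{sec:bounded}, and
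Theorem \ref{th:main} in Section \ref{sec:main}.

\section{Background}\label{sec:background}

The three Facts below are foundational. See \cite[Chapters 2, 4, 5, 9, 10]{BR}
and \cite[\S2, \S3.1]{FR10} for non-archimedean $K$, and
\cite[Chapitre VIII]{BM} for $K\cong\bC$. All measures are Radon measures.

Equip $K^2$ with the maximum norm if $K$ is non-archimedean, and with the
Euclidean norm otherwise. The chordal distance is
$[z,w]:=|p\wedge q|/(\|p\|\,\|q\|)$, where $p,q\in K^2\setminus\{0\}$
represent $z,w\in\bP^1$ and $p\wedge q:=p_0q_1-p_1q_0$.

\begin{fact}\label{th:line}
The space $\sP^1$ is compact, Hausdorff and locally connected, and $\bP^1$ is
dense in it. A non-constant rational function acts on $\sP^1$ as a continuous
open surjection preserving $\bP^1$ and $\sH^1$. The chordal distance extends
to a symmetric kernel $[x,y]\in[0,1]$ on $\sP^1\times\sP^1$, the generalized
Hsia kernel. It is upper semicontinuous, is continuous in each variable, and
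vanishes only for $x=y\in\bP^1$. If $[x,x]=[x,y]=[y,y]$, then $x=y$.

For non-archimedean $K$, moreover, $\sH^1$ is dense, the open sets with finite
boundary form a basis, and $[x,y]\le\max\{[x,x'],[x',y]\}$ for all $x,x',y$.
\end{fact}

\begin{fact}\label{th:Laplace}
Let $\Omega$ be the Dirac mass at the Gauss point for non-archimedean $K$, and
the Fubini--Study probability measure otherwise. For every signed measure
$\rho$, the Laplacian satisfies
\begin{gather*}
 \Delta\int\log[\cdot,y]\,\rd\rho(y)=\rho-\rho(\sP^1)\Omega .
\end{gather*}
For non-archimedean $K$, $\Delta h$ depends only on $h|\sH^1$.
\end{fact}

\begin{fact}\label{th:dynamics}
If $P:K^2\to K^2$ is a homogeneous lift of a rational function $\phi$, of
degree $\deg\phi$, then $T_P:=\log\|P\|-(\deg\phi)\log\|\cdot\|$ descends to
$\bP^1$ and extends to a continuous real function on $\sP^1$. Fix a lift $F$
of $f$. The uniform limit $g:=\lim_n d^{-n}T_{F^n}$ exists, and
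\begin{gather}
 T_{F^n}=d^ng-g\circ f^n.\label{eq:green}
\end{gather}
The equilibrium measure $\mu:=\mu_f=\Omega+\Delta g$ is a probability measure
with $f^*\mu=d\mu$ and $f_*\mu=\mu$, and $\int\log[\cdot,y]\,\rd\mu(y)-g$ is a
finite constant.

Let $\omega$ be a smooth probability measure if $K\cong\bC$, and the Dirac
mass at a point of $\sH^1$ otherwise. Then $\omega-\mu=\Delta h$ with $h$
continuous, so that
\begin{gather}
 d^{-n}(f^n)^*\omega=\mu+\Delta(d^{-n}h\circ f^n)\to\mu
 \quad\text{weakly}.\label{eq:pullback}
\end{gather}
\end{fact}

We define a kernel, and the potential of a positive measure $\sigma$, by
\begin{gather*}
 \Phi(x,y):=\log[x,y]-g(x)-g(y)-c,\qquad
 U_\sigma:=\int\Phi(\cdot,y)\,\rd\sigma(y),
\end{gather*}
where $c\in\bR$ is chosen so that $U_\mu\equiv0$. The kernel $\Phi$ is
symmetric, upper semicontinuous and bounded above. Hence $U_\sigma$ is upper
semicontinuous, and $\int U_\sigma\,\rd\sigma'=\int U_{\sigma'}\,\rd\sigma$ for
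positive $\sigma,\sigma'$. For a probability measure $\nu$ we have
$\Delta U_\nu=\nu-\mu$.

The next lemma is needed because $\sP^1$ may fail to be metrizable. It also
shows that the two forms of (i) agree.

\begin{lemma}\label{th:compact}
Every subsequence of $(\nu_n^a)$ has a weakly convergent subsequence.
\end{lemma}

\begin{proof}
The $\nu_n^a$ are carried by a countable set $S$. If $x,y\in\overline S$ and
$[x,\cdot]=[y,\cdot]$ on $S$, then the same holds on $\overline S$, so
$[x,x]=[x,y]=[y,y]$ and $x=y$. Thus countably many continuous functions
separate the points of the compact set $\overline S$, which is therefore
metrizable.
\end{proof}

Next comes the classical positivity of the logarithmic energy (cf.\
\cite[Chapter 8]{BR}, \cite{FR06}), proved as usual by writing the energy as a
sum of squares.

\begin{lemma}\label{th:energy}
A probability measure $\nu$ with $\int U_\nu\,\rd\nu\ge0$ equals $\mu$.
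\end{lemma}

\begin{proof}
Put $\rho:=\nu-\mu$. The kernel $\Phi$ is integrable against $\nu\times\nu$,
$\nu\times\mu$ and $\mu\times\mu$, hence so is $\log[x,y]$. Since
$\rho(\sP^1)=0$ and $U_\mu\equiv0$,
\begin{gather*}
 I:=-\iint\log[x,y]\,\rd\rho(x)\,\rd\rho(y)=-\int U_\nu\,\rd\nu\le0 .
\end{gather*}

Let $K$ be non-archimedean. For fixed $r$, the open sets
$B(x,r):=\{y:[x,y]<r\}$ are pairwise equal or disjoint, and
$\{(x,y):[x,y]<r\}$ is the union of the products $B\times B$ over these sets
$B$. As $-\log t=\int_t^1\rd r/r$, we get
\begin{gather*}
 I=\int_0^1\sum_B\rho(B)^2\,\frac{\rd r}{r}.
\end{gather*}
So for almost every $r$, all the $\rho(B(x,r))$ vanish. Hence
$\int\log[x,y]\,\rd\rho(y)=-\int_0^1\rho(B(x,r))\,\rd r/r=0$ for every
$x\in\sH^1$, and $\rho=0$ by Fact \ref{th:Laplace}.

For $K\cong\bC$, view $\bP^1$ as the unit sphere in $\bR^3$. Then
$[x,y]^2=1-t$ with $t:=(1+x\cdot y)/2\in[0,1]$, so
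$-\log[x,y]=\sum_{k\ge1}t^k/(2k)$. Integrating term by term and expanding
$t^k$, we get
\begin{gather*}
 I=\sum_{k\ge1}\sum_{|\alpha|\le k}c_{k,\alpha}
 \Bigl(\int x^\alpha\,\rd\rho\Bigr)^2,\qquad c_{k,\alpha}>0 .
\end{gather*}
All moments of $\rho$ therefore vanish, and $\rho=0$.
\end{proof}

The following equality is also well known (\cite[Th\'eor\`eme A]{FR10},
\cite[\S10.5]{BR}). The count of boundary points in its proof is recalled from
the treatment of Baker and Rumely.

\begin{lemma}\label{th:Julia}
$\sJ(f)=\supp\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:pullback}, if an open set $U$ meets $\supp\mu$, then $f^n(U)$
meets $\supp\omega$ for all large $n$. Consequently,
\begin{itemize}
 \item[$(*)$] for such a $U$, any given non-empty open set, and any given
 point of $\sH^1$, is met by $f^n(U)$ for all large $n$.
\end{itemize}
Let $b\in E(f)$ and $O_b:=\bigcup_{n\ge0}f^{-n}(b)$. This set is finite,
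$f^{-1}(O_b)\subset O_b$, and $f$ is surjective, so $f^{-1}(O_b)=O_b$ and $f$
permutes $O_b$. Each point of $O_b$ is thus periodic and of local degree $d$.
Being superattracting, it has arbitrarily small neighborhoods mapped into
themselves by an iterate of $f$. By $(*)$, $O_b$ is disjoint from $\supp\mu$.

If $x\in\sJ(f)$ and $U\ni x$ is open, it follows that some $f^n(U)$ meets
$\supp\mu$. Then so does $U$, because $f^*\mu=d\mu$. Hence $x\in\supp\mu$.

Conversely, let $x\in\supp\mu$. For $b\in E(f)$, the images of the
neighborhood $\sP^1\setminus O_b$ of $x$ all omit $b$. It remains to show, for
every open $U\ni x$, that $Z:=\sP^1\setminus\bigcup_{n\ge1}f^n(U)$ lies in
$E(f)$. We have $f^{-1}(Z)\subset Z$, and $Z\subset\bP^1$ by $(*)$, so it
suffices to show that $Z$ is finite.

If $K\cong\bC$ and $\#Z\ge3$, then by Montel's theorem a subsequence of
$(f^n)$ maps a neighborhood of $x$ into one small disk, contrary to $(*)$. If
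$K$ is non-archimedean, shrink $U$ so that $k:=\#\partial U<\infty$; this only
enlarges $Z$. Suppose that $Z$ contains $k+1$ points, and give them disjoint
connected open neighborhoods. For large $n$, each of these meets both $f^n(U)$
and its complement, hence meets $\partial f^n(U)$. But $f^n$ is open and
$\overline U$ is compact, so $\partial f^n(U)\subset f^n(\partial U)$ has at
most $k$ points, a contradiction.
\end{proof}

Finally, we factor the proximity functions (cf.\ \cite{Sodin} and
\cite[Lemma 2.19]{Oku13}). Fix a constant $b\in\bP^1$ with $a\not\equiv b$.
From now on, the constants implied by $O(\cdot)$ may depend on $f$, $a$ and
$b$, but not on $n$ or on a point of $\sP^1$.

\begin{lemma}\label{th:factor}
Let $\phi,\psi$ be two of the three functions $f^n,a,b$. Then
$z\mapsto[\phi(z),\psi(z)]$ extends to a continuous function
$[\phi,\psi]_{\can}:\sP^1\to[0,1]$, the integral
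$m(\phi,\psi):=\int\log[\phi,\psi]_{\can}\,\rd\mu$ is finite, and
\begin{gather}
 \log[\phi,\psi]_{\can}=\sum_{w:\,\phi(w)=\psi(w)}\Phi(\cdot,w)
 +m(\phi,\psi)+O(1)\quad\text{on }\sP^1.\label{eq:factor}
\end{gather}
\end{lemma}

\begin{proof}
Let $P,Q$ be lifts of $\phi,\psi$, taking $F^n$ for $f^n$ and fixed lifts for
$a$ and $b$. Splitting the form $P\wedge Q$ into its $\deg\phi+\deg\psi$
linear factors gives, on $\bP^1$,
\begin{gather*}
 \log[\phi(\cdot),\psi(\cdot)]=\sum_w\log[\cdot,w]-T_P-T_Q+\text{const}.
\end{gather*}
The right-hand side provides the continuous extension. Now
$T_P=(\deg\phi)g+O(1)$, by \eqref{eq:green} for $f^n$ and trivially for $a$
and $b$, and likewise for $T_Q$. Hence
$\log[\phi,\psi]_{\can}=\sum_w\Phi(\cdot,w)+c'+O(1)$ for some number $c'$,
which may depend on $n$. Integrating against $\mu$ and using $U_\mu\equiv0$
gives $m(\phi,\psi)=c'+O(1)$.
\end{proof}

\section{Proof of Theorem \ref{th:bounded}}\label{sec:bounded}

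Let $W$, $X$ and $Y$ be the divisors of the roots of $f^n=a$, $f^n=b$ and
$a=b$. Their degrees are $d^n+e$, $d^n$ and $e$. The field $K$ is uncountable,
so we can choose $b$ different from $a(w)$ for all $n$ and all $w\in W$. Then
$a\not\equiv b$, and $W,X,Y$ are pairwise disjoint for every $n$, since a
point common to two of them would satisfy $f^n(w)=a(w)=b$. For disjoint
effective divisors $D,D'$ on $\bP^1$, put
\begin{gather*}
 \langle D,D'\rangle:=\sum_{z\in D}\sum_{w\in D'}\Phi(z,w)
 =\langle D',D\rangle\in\bR .
\end{gather*}

Since $f_*\mu=\mu$, the number
$m(f^n,b)=\int\log[f^n(x),b]\,\rd\mu(x)$ does not depend on $n$. Neither does
$m(a,b)$. So for $z\in\bP^1$, Lemma \ref{th:factor} reads
\begin{align*}
 \log[f^n(z),a(z)]&=\langle z,W\rangle+m_n+O(1)&&(z\notin W),\\
 \log[f^n(z),b]&=\langle z,X\rangle+O(1)&&(z\notin X),\\
 \log[a(z),b]&=\langle z,Y\rangle+O(1)&&(z\notin Y).
\end{align*}
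The first and third left-hand sides agree on $X$, the first and second on $Y$,
and the second and third on $W$. Summing over $X$, $Y$ and $W$ respectively,
we obtain
\begin{align*}
 \langle X,W\rangle+d^nm_n&=\langle X,Y\rangle+O(d^n),\\
 \langle Y,W\rangle+e\,m_n&=\langle Y,X\rangle+O(1),\\
 \langle W,X\rangle&=\langle W,Y\rangle+O(d^n).
\end{align*}
Subtract the last two lines from the first. By symmetry all the pairings
cancel, leaving $(d^n-e)m_n=O(d^n)$. As $d^n/(d^n-e)\le1+e$, we conclude that
$m_n=O(1)$.\qed

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Theorem \ref{th:bounded} gives \eqref{eq:Valiron} in all cases. It also turns
\eqref{eq:factor} into
\begin{gather}
 U_{\nu_n^a}=\frac{\log[f^n,a]_{\can}}{d^n+e}+O(d^{-n})
 \quad\text{on }\sP^1.\label{eq:key}
\end{gather}
In particular, $U_{\nu_n^a}\le Cd^{-n}$ on $\sP^1$ for some $C>0$ independent
of $n$.

Let $\nu$ be any weak limit of a subsequence of $(\nu_{n_j}^a)$; below, $n$
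runs through that subsequence. By Lemma \ref{th:compact}, (i) holds exactly
when every such $\nu$ equals $\mu$.

\medskip
\noindent(i)$\Rightarrow$(ii). This is Lemma \ref{th:Julia}.

\medskip
\noindent(ii)$\Rightarrow$(i). Let $\sigma$ be the restriction of $\mu$ to the
open set $V:=\{U_\nu<0\}$. Since
$\int U_{\nu_n^a}\,\rd\mu=\int U_\mu\,\rd\nu_n^a=0$, we have
\begin{gather*}
 \int U_\sigma\,\rd\nu_n^a=\int_VU_{\nu_n^a}\,\rd\mu
 =-\int_{\sP^1\setminus V}U_{\nu_n^a}\,\rd\mu\ge-Cd^{-n}.
\end{gather*}
The function $U_\sigma$ is upper semicontinuous, so in the limit
$\int_VU_\nu\,\rd\mu=\int U_\sigma\,\rd\nu\ge0$. This forces $\mu(V)=0$, that
is, $U_\nu\ge0$ on $\supp\mu$. By (ii) and Lemma \ref{th:Julia},
$\supp\nu\subset\supp\mu$. Hence $\int U_\nu\,\rd\nu\ge0$, and $\nu=\mu$ by
Lemma \ref{th:energy}.

\medskip
\noindent(i)$\Leftrightarrow$(iii), for non-archimedean $K$. For $x\in\sH^1$,
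the function $\Phi(x,\cdot)$ is finite and continuous on $\sP^1$. So by
\eqref{eq:key},
\begin{gather*}
 \lim_n d^{-n}\log[f^n,a]_{\can}(x)=\lim_nU_{\nu_n^a}(x)=U_\nu(x).
\end{gather*}
If (i) holds, this applies to the whole sequence $(n_j)$ with $\nu=\mu$, and
$U_\mu\equiv0$ gives (iii). If (iii) holds, then $U_\nu=0$ on $\sH^1$, so
$\nu-\mu=\Delta U_\nu=0$.\qed

\begin{remark}
Theorem \ref{th:bounded} holds even when (i) fails, as it does in the
following example from \cite{FR10} and \cite[\S5]{Oku13}. In characteristic
$p>0$, take $f(z)=z+z^p$, $a=\Id$ and $n=p^j$. Then $f^n(z)-z=z^{d^n}$, so
$\nu_n^a\to\delta_0$, whereas $\mu_f$ is the Dirac mass at the Gauss point.
There $[f^n,\Id]_{\can}=1$, so $m_n=0$.
\end{remark}

\end{document}
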